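# A short proof of the concentration of sparse random tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Zhu proved that an order-$k$ tensor with independent Bernoulli entries of mean at most $p$, where $np\ge c\log n$, lies within $O(\sqrt{np}\,\log^{k-2}n)$ of its mean in spectral norm. They recently removed the logarithmic factor. We give a short, self-contained proof of the sharp bound, with explicit constants. We group the entries by the smallest coordinate of the test vectors that they meet, and apply the same scalar exponential inequality to every group. There is no division into light and heavy tuples, no discrepancy property, and no case analysis.

## 1. Introduction

Throughout, $k,n\ge2$. The spectral (or injective) norm of a real tensor $W=(W_I)_{I\in[n]^k}$ is

$$
\|W\|=\max_{\|x^{(1)}\|_2=\dots=\|x^{(k)}\|_2=1}\ \sum_{i_1,\dots,i_k}W_{i_1,\dots,i_k}\,x^{(1)}_{i_1}\cdots x^{(k)}_{i_k}.
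$$

No absolute value is needed, since $x^{(1)}$ may be replaced by $-x^{(1)}$. A *fiber* of $W$ is a vector obtained by fixing all indices but one.

**Theorem 1.** *Let $W$ have independent entries with $\mathbb EW_I=0$, $|W_I|\le1$ and $\mathbb EW_I^2\le p$. For every $r>0$, with probability at least $1-n^{-r}$,*

$$
\|W\|\le 29\sqrt{k(k+r)}\,\sqrt{np+(k+r)\log n}.
$$

Let $T$ have independent Bernoulli entries with means at most $p$, and let $A\ne0$ be a deterministic tensor. Write $\circ$ for the entrywise product. Theorem 1 applies to $W=A\circ(T-\mathbb ET)/\max_I|A_I|$. If $np\ge c\log n$, it gives, with probability at least $1-n^{-r}$,

$$
\|A\circ T-\mathbb E[A\circ T]\|\le C\sqrt{np}\,\max_I|A_I|,
\qquad C=29\sqrt{k(k+r)\Big(1+\frac{k+r}{c}\Big)}.
\tag{1}
$$

The main theorem of Zhou and Zhu [13, Theorem 2.1] is (1) with $C$ replaced by $C_{k,r,c}\log^{k-2}n$. So Theorem 1 contains it at full strength, including weights, unequal probabilities, and arbitrary $c,r>0$.

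### Previous results

For $k=2$, the bound $O(\sqrt{np})$ was proved by Feige and Ofek [5] and Lei and Rinaldo [8], using the method of Kahn and Szemerédi [6]. That method controls the light tuples by a net argument and the heavy tuples by a discrepancy property. The proof in [13] extends it to tensors and divides the heavy tuples into six classes.

Boedihardjo [2] proved an inhomogeneous bound that gives $\mathbb E\|W\|\le C_k(\sqrt{np}+\log^2n)$. This has the right order when $np\ge\log^4n$. Lucca and Pesenti [10] treated the very sparse range $p\le n^{-1-\varepsilon}$, as well as i.i.d. entries under a moment equivalence assumption. Three recent papers reach the sharp order at $np\asymp\log n$.

* **Zhou and Zhu [14]** proved (1) with a constant $C_{k,r,c}$, and found the sharp order at every sparsity. They keep the light–heavy split. For the heavy part they prove a joint discrepancy estimate for collections of boxes, followed by a deterministic summation argument.
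* **Lin and Lu [9]** extended Seginer's theorem [12] to tensors. For centered i.i.d. entries, the expected norm is at most $C\sqrt{k\log k}$ times the expected largest fiber norm, and this factor is optimal. They also separate small and large summands. For the large ones they analyze a maximizer, run an iterative deletion procedure, and round the surviving coordinates to build a finite cover.
* **Dai and Wang [3]** characterized the expected norm of Gaussian tensors with independent entries and arbitrary variances, and deduced expectation bounds for Bernoulli tensors. They use generic chaining and van Handel's contraction principle.

### What is new

The order of the bound (1) is due to [14]. The contribution of this paper is the proof. It is given in full in Sections 2–4, and uses only Taylor's theorem, Markov's inequality and the union bound. The heavy-tuple estimate, which is the main difficulty in [9, 13, 14], does not occur as a separate problem.

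The proof goes through the following inequality, which assumes neither boundedness nor symmetry.

**Theorem 2.** *Let $W$ have independent entries with $\mathbb EW_I=0$ and $\mathbb EW_I^2\le\sigma^2$. Let $F$ be the largest Euclidean norm of a fiber of $W$. For all fixed $L,r>0$, with probability at least $1-\frac12n^{-r}$,*

$$
\|W\|\le\frac{6k\,(F^2+n\sigma^2)}{L}+11(k+r)L.
$$

Several ingredients are familiar. Rounding to the corners of a box is used in [5, 8, 13]. Balancing entropy against concentration at dyadic scales goes back to [6, 7], and was used for tensors in [11]. That a set of coordinates should be paid for once, rather than once for each box containing it, is the key observation of [14]. The fiber inequality in (3) below, and the rounding of squared coordinates, appear in [9]. Lemma 3 is a Bennett-type variant of the self-normalized inequalities in [1, 4].

## 2. A scalar inequality

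**Lemma 3.** *Let $(Z_I)$ be a finite family of independent centered random variables with finite variances. For all $s\ge2$ and $t\ge0$,*

$$
\mathbb P\Big(\sum_I Z_I>\sum_I\big(Z_I^2+s\,\mathbb EZ_I^2\big)+t\Big)\le s^{-4t}.
$$

*Proof.* Put $a=4\log s$ and $f(z)=e^{a(z-z^2)}$. With $u=a(z-\frac12)^2$ we have $f(z)=se^{-u}$ and

$$
f''(z)=(4u-2)\,as\,e^{-u}\le2as,
$$

because $ue^{-u}\le\frac12$. By Taylor's theorem, $f(z)\le1+az+asz^2$ for all real $z$. Hence $\mathbb Ef(Z_I)\le\exp(as\,\mathbb EZ_I^2)$. By independence,

$$
\mathbb E\exp\Big(a\sum_I\big(Z_I-Z_I^2-s\,\mathbb EZ_I^2\big)\Big)\le1.
$$

Markov's inequality now gives the bound $e^{-at}=s^{-4t}$. ∎

## 3. Proof of Theorem 2

View $x=(x^{(1)},\dots,x^{(k)})$ as a single vector $(x_v)$ indexed by $v\in[k]\times[n]$. Identify $I=(i_1,\dots,i_k)$ with the set $\{(1,i_1),\dots,(k,i_k)\}$, and write

$$
x_I=\prod_{v\in I}x_v,\qquad W(x)=\sum_IW_Ix_I,\qquad N=2kn.
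$$

**Step 1: rounding.** Let $\mathcal X$ be the finite set of those $x$ for which

$$
m_v:=Nx_v^2\in\{2,3,\dots,N\}\ \text{ for all }v,
\qquad
\|x^{(j)}\|_2^2\le1+\tfrac1k\ \text{ for all }j.
$$

Given a $k$-tuple $y$ of unit vectors, take $m_v=\max(2,\lceil Ny_v^2\rceil)\le Ny_v^2+2$. Then $y$ lies in the box with corners $(\pm\sqrt{m_v/N})_v$. All these corners belong to $\mathcal X$, since $2n/N=1/k$. The function $W(\cdot)$ is affine in each coordinate, so its maximum over the box is attained at a corner. Thus

$$
\|W\|\le\max_{x\in\mathcal X}W(x).
\tag{2}
$$

Since $(1+1/k)^k\le3$, every $x\in\mathcal X$ satisfies

$$
\sum_Ix_I^2\le3,
\qquad
\sum_IW_I^2\sum_{v\in I}\frac{x_I^2}{x_v^2}\le3kF^2.
\tag{3}
$$

For the second bound, fix $j$ and take $v=(j,i_j)$. The ratio $x_I^2/x_v^2$ does not depend on $i_j$. Summing first over $i_j$, and then over the other indices, gives at most $F^2\prod_{l\ne j}\|x^{(l)}\|_2^2\le 3F^2$.

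**Step 2: one union bound at each scale.** Let $s$ range over the numbers $2,4,8,\dots$ that are at most $N$. For each $x\in\mathcal X$, the sets

$$
\mathcal I_s(x)=\big\{I:\ s\le\min_{v\in I}m_v<2s\big\}
$$

partition $[n]^k$. Fix $s$ and $x$. Apply Lemma 3 to $Z_I=\frac{N}{Ls}W_Ix_I$, $I\in\mathcal I_s(x)$, with

$$
t=t_s(x):=\sum_{v:\,m_v\ge s}\log_s m_v+\frac N{s^2}+\frac{r+1}4\log_sN.
$$

After multiplication by $Ls/N$, the lemma says that the inequality

$$
\sum_{I\in\mathcal I_s(x)}W_Ix_I
\le\frac1L\sum_{I\in\mathcal I_s(x)}\Big(\frac Ns\,W_I^2+N\sigma^2\Big)x_I^2+\frac LN\,s\,t_s(x)
\tag{4}
$$

fails with probability at most

$$
s^{-4t_s(x)}=N^{-r-1}\,s^{-4N/s^2}\prod_{v:\,m_v\ge s}m_v^{-4}.
$$

The set $\mathcal I_s(x)$, and both sides of (4), depend on $x$ only through its truncation $(x_v\mathbf 1_{\{m_v\ge s\}})_v$. So we need a union bound only over distinct truncations. Each of the $kn$ coordinates of a truncation is either $0$ or $\pm\sqrt{m/N}$ for an integer $m\ge s$. Since $\sum_{m\ge s}m^{-4}\le s^{-2}\sum_{m\ge2}m^{-2}\le s^{-2}$,

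$$
\sum_{\text{truncations}}\ \prod_{v:\,m_v\ge s}m_v^{-4}
\le\Big(1+2\sum_{m\ge s}m^{-4}\Big)^{kn}
\le e^{N/s^2}\le s^{4N/s^2}.
$$

For each $s$, the probability that (4) fails for some $x\in\mathcal X$ is therefore at most $N^{-r-1}$. There are at most $N/2$ values of $s$. Hence, with probability at least $1-\frac12n^{-r}$, inequality (4) holds for all $s$ and all $x\in\mathcal X$.

**Step 3: summing the scales.** On this event, fix $x\in\mathcal X$ and sum (4) over $s$. The left sides add up to $W(x)$.

If $I\in\mathcal I_s(x)$, then some $v\in I$ has $m_v<2s$, that is, $N/s<2/x_v^2$. By (3), the first terms on the right of (4) add up to at most

$$
\frac{6kF^2+3N\sigma^2}{L}=\frac{6k(F^2+n\sigma^2)}L.
$$

For the last terms, we use that for $2\le m\le N$,

$$
\sum_{s\le m}s\log_sm\le m\sum_{i\ge0}(i+2)2^{-i}=6m.
\tag{5}
$$

Indeed, number the scales $s\le m$ in decreasing order by $i=0,1,\dots$. The scale numbered $i$ satisfies $s\le2^{-i}m$ and $m<2^{i+1}s\le s^{i+2}$.

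Apply (5) to each $m_v$ and to $N$. Since $\sum_vm_v\le(k+1)N$ and $\sum_s1/s\le1$,

$$
\frac LN\sum_ss\,t_s(x)\le L\Big(6(k+1)+1+\tfrac32(r+1)\Big)\le11(k+r)L.
$$

Together with (2), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

We have $e^u\le1+2u$ on $[0,1]$, so $\mathbb Ee^{W_I^2}\le e^{2p}$. By independence, each of the $kn^{k-1}\le\frac12n^{2k}$ fibers $w$ satisfies $\mathbb Ee^{\|w\|_2^2}\le e^{2np}$. Markov's inequality and a union bound give

$$
\mathbb P\big(F^2>2np+2(k+r)\log n\big)\le\tfrac12n^{-r}.
$$

Put $D=np+(k+r)\log n$. Outside this event, $F^2+np\le3D$. Apply Theorem 2 with $\sigma^2=p$ and $L=\sqrt{kD/(k+r)}$. With probability at least $1-n^{-r}$,

$$
\|W\|\le\frac{18kD}L+11(k+r)L=29\sqrt{k(k+r)D}.\qquad∎
$$

**Why no logarithm is lost.** Lemma 3 has the tail $s^{-4t}$, rather than $e^{-t}$, at the price of multiplying the variance by $s$. At scale $s$ this factor cancels, as the term $N\sigma^2$ in (4) shows. In return, a coordinate costs $\log_sm_v$ in the union bound instead of $\log m_v$. By (5), its total cost over all scales is then $O(Lx_v^2)$, and the numbers $x_v^2$ sum to at most $k+1$.

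## 5. Further consequences

The same argument recovers several related results.

### Unfolded tensors

The following contains the other concentration theorem of [13], its Theorem 2.4, again without logarithmic factors.

**Corollary 4.** *Let $W$ be as in Theorem 1. Suppose that $n^mp\ge c\log n$ for an integer $1\le m\le k-1$. Then $\|W\|\le C_{k,r,c}\sqrt{n^mp}$ with probability at least $1-n^{-r}$.*

*Proof.* Divide the $k$ indices into $\ell=\lceil k/m\rceil\ge2$ groups of size at most $m$. Regard each group as one index, and pad with zeros. This gives a tensor $W'$ of order $\ell$ and side $n^m$. A tensor product of unit vectors is a unit vector, so $\|W\|\le\|W'\|$. Apply Theorem 1 to $W'$. ∎

### Every sparsity level

The next bound recovers the upper tail estimates of [14, Theorem 2.2 and Corollary 2.3].

**Corollary 5.** *Let $W$ be as in Theorem 1, and let $d=np>0$. With probability at least $1-n^{-r}$,*

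$$
\|W\|\le C_{k,r}\Big(d+\frac{\log n}{\log(e+d^{-1}\log n)}\Big)^{1/2}.
$$

*Proof.* Let $\theta=\log(e+d^{-1}\log n)\ge1$. By convexity, $e^{\theta u}\le1+e^\theta u$ on $[0,1]$. Each fiber $w$ therefore satisfies

$$
\mathbb Ee^{\theta\|w\|_2^2}\le\exp(de^\theta)=n\,e^{ed}.
$$

As in Section 4, it follows that $F^2\le ed+(2k+r+1)\theta^{-1}\log n$ with probability at least $1-\frac12n^{-r}$. Apply Theorem 2 with $\sigma^2=p$ and $L^2=d+\theta^{-1}\log n$. ∎

### Unbounded entries

**Corollary 6.** *If the entries of $W$ are independent and centered, with a common finite variance, then $\mathbb E\|W\|\le27k\,(\mathbb EF^2)^{1/2}$.*

*Proof.* Let $\sigma^2$ be the common variance, which we may assume is positive. Take $L^2=\mathbb EF^2\ge n\sigma^2$, and put

$$
Y=\|W\|-\frac{6k(F^2+n\sigma^2)}L-11kL.
$$

Theorem 2 gives $\mathbb P(Y>11rL)\le2^{-r-1}$ for every $r>0$. Integrating, $\mathbb EY\le11L/(2\log2)\le4kL$. Hence $\mathbb E\|W\|\le(12+11+4)kL$. ∎

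This is a second-moment form of the Seginer-type comparison. For i.i.d. entries, the theorem of Lin and Lu [9] is stronger: it has $\mathbb EF$ on the right and the optimal factor $\sqrt{k\log k}$. Our argument does not give that factor, nor the bounds for general variance profiles in [2, 3].
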